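\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sv}{\mathbf s}
\newcommand{\av}{\mathbf a}
\newcommand{\vv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Ann}{\operatorname{Ann}}

\title[The upper bound for Bernstein--Sato zero loci]{A short proof of the upper bound for codimension-one components of Bernstein--Sato zero loci}
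\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=(f_1,\ldots,f_r)$ consist of nonzero regular functions on a smooth complex affine variety, with product $f$. Guo and Xiang bounded the constant terms of the hyperplane components of the Bernstein--Sato zero locus $Z(B_F^{\av})$ in terms of the minimal exponent of $f$. We give a short proof of their bound, for all tuples and all shifts $\av$. Besides Saito's root estimate, which is the one-variable case of the bound, it needs only the existence of some nonzero functional equation. Relative holonomicity, van der Veer's fiber theorem, and the Sabbah--Gyoja theorem are not used. The main step is a Nakayama lemma for quotients of $\mathcal O(X)[f^{-1},\sv]F^{\sv}$, which we reduce directly to the commutative one.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

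\subsection{Bernstein--Sato ideals and their hyperplanes}
Let $A$ be the coordinate ring of a smooth irreducible complex affine variety $X$ of dimension $n\geq1$, and let $\D$ be its ring of differential operators. Fix a tuple $F=(f_1,\ldots,f_r)$ of nonzero elements of $A$ whose product $f$ is a nonunit. Put
\[
R=\C[\sv]=\C[s_1,\ldots,s_r],\qquad
F^{\sv}=f_1^{s_1}\cdots f_r^{s_r},\qquad
\one=(1,\ldots,1).
\]
The ring $\D[\sv]$ acts by formal differentiation on $N=A[f^{-1},\sv]F^{\sv}$. Each $\av\in\Z_{\geq0}^r$ determines a \emph{Bernstein--Sato ideal}
\[
B_F^{\av}=\{b\in R:\ b(\sv)F^{\sv}\in\D[\sv]F^{\sv+\av}\},
\]
with zero locus $Z(B_F^{\av})\subseteq\C^r$. For the single function $f$ and the shift $1$, the monic generator of this ideal is the Bernstein--Sato polynomial $b_f(s)$.

Choose a log resolution $\mu:Y\to X$ of $f$ that is an isomorphism where $f\neq0$. To each irreducible component $E$ of the zero set of $f\circ\mu$, attach
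\[
L_E(\sv)=\sum_{i=1}^r\operatorname{ord}_E(f_i\circ\mu)\,s_i,\qquad
k_E=\operatorname{ord}_E(K_{Y/X}).
\]
Note that $L_E(\one)>0$. Budur, van der Veer, and Van Werde \cite[Theorem 1.2]{BVV} showed that each codimension-one component of $Z(B_F^{\av})$ has an equation $L_E(\sv)+k_E+c=0$ with $c\in\Z_{>0}$. They noted that Saito's work \cite{Saito} bounds $c$ from above when $r=1$, and they left the case $r>1$ open.

\subsection{The upper bound}
The roots of $b_f$ are negative rational numbers \cite{Kashiwara}. The \emph{minimal exponent} $\alpha_f$ is the negative of the largest root of $b_f(s)/(s+1)$, and is $+\infty$ if there is no such root. Put $\delta_f=\min\{n-1,\alpha_f\}$. Guo and Xiang settled the open case as follows.

\begin{theorem}[{\cite[Theorem 1.3]{GX}}]\label{thm:main}
If $H=Z(L_E(\sv)+k_E+c)$, with $c\in\Z_{>0}$, is an irreducible component of $Z(B_F^{\av})$, then
\begin{equation}\label{eq:main}
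c\leq L_E(\av)+(n-1-\delta_f)L_E(\one)-k_E.
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem. We derive it from a statement about a single line in $\C^r$.

\begin{theorem}\label{thm:line}
Let $\av\in\Z_{\geq0}^r$ and $t\in\C$. If $t\one-\av\in Z(B_F^{\av})$, then $b_f(t-j)=0$ for some integer $j\geq1$.
\end{theorem}

For $\av=\one$, this is \cite[Proposition 4.6]{GX}, where it is obtained by extending van der Veer's diagonal specialization theorem \cite[Theorem F]{vdV}. The plan of comparing with $b_f$ in the diagonal direction and then applying Saito's estimate is taken from \cite{GX}.

\subsection{Proof strategy}
Suppose that $b_f(t-j)\neq0$ for all $j\geq1$. Then $f^t$ generates $A[f^{-1}]f^t$ over $\D$. Equivalently, the module $N/\D[\sv]F^{\sv+\av}$ has zero fiber at the point $t\one-\av$. Theorem~\ref{thm:line} follows if its localization at that point also vanishes. The module need not be finitely generated over $R$, so this step requires an argument.

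\begin{proposition}\label{prop:nakayama}
Let $C$ be a quotient of the $\D[\sv]$-module $N$, and let $\fm\subset R$ be a maximal ideal. If $C=\fm C$, then $C_{\fm}=0$.
\end{proposition}

To prove this, we pass to a generic point of the support of $C_{\fm}$ in $X$ and treat the coordinates along the support as scalars. After localization in the parameters, the module is cyclic over the operators in the remaining coordinates. An explicit projector then produces a nonzero finitely generated module over a commutative local ring, and the usual Nakayama lemma applies.

In \cite{GX}, the passage from fibers to localizations rests on van der Veer's theorem \cite[Theorem E]{vdV} for relative holonomic modules, which builds on \cite{BVWZ} and uses the theory of grade and purity. Proposition~\ref{prop:nakayama} is a variant of that theorem for quotients of $N$, and our contribution is its direct proof. The argument in \cite{GX} also uses Maisonobe's relative holonomicity theorem \cite{Maisonobe}, relative Kashiwara equivalence, the Sabbah--Gyoja theorem \cite{Sabbah,Gyoja}, a computation of the kernel of diagonal specialization, and a decomposition into unit shifts \cite{Budur}. None of these is needed here. In particular, specializing all of $N$ removes the kernel computation, and translating the diagonal by $-\av$ removes the unit shifts.

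Two devices in the proof are classical. Localizing at a minimal prime of the support and enlarging the field of constants follows Lyubeznik's work on local cohomology \cite{Lyubeznik}. The projector is the standard one underlying Kashiwara's equivalence; compare \cite[\S1.6]{HTT}.

\subsection{Organization}
Section~\ref{sec:equations} states the two results that we quote and proves a generation lemma. Section~\ref{sec:nakayama} proves Proposition~\ref{prop:nakayama}. Theorems~\ref{thm:line} and~\ref{thm:main} are deduced in Section~\ref{sec:bound}.

\section{Functional equations}\label{sec:equations}

In this section, $K$ is a field of characteristic zero and $B$ is a finitely generated smooth $K$-algebra which is a domain. We write $\D_{B/K}$ for its ring of $K$-linear differential operators. We allow $F$ to be any tuple of nonzero elements of $B$, with product $f$, except in Theorem~\ref{thm:saito}.

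\subsection{Two classical results}

\begin{theorem}[Existence of a functional equation]\label{thm:bernstein}
There is a nonzero $b\in K[\sv]$ such that $b(\sv)F^{\sv}\in\D_{B/K}[\sv]F^{\sv+\one}$.
\end{theorem}

This is Bernstein's theorem \cite{Bernstein}; see \cite{MN} for smooth algebras and \cite{AJN} for an account that includes tuples. The usual proof does not depend on $r$. Over the field $K(\sv)$, the module $(B[f^{-1}]\otimes_KK(\sv))F^{\sv}$ is the direct image of a rank-one connection under an open embedding. It is therefore holonomic in the ordinary sense, and has finite length. So the submodules generated by $F^{\sv+j\one}$ and $F^{\sv+(j+1)\one}$ agree for some $j$. One then clears denominators and replaces $\sv$ by $\sv-j\one$. We need no information about $b$ except that it is nonzero.

\begin{theorem}[{Saito \cite[Theorem 0.4]{Saito}}]\label{thm:saito}
For $f\in A$ as in the introduction, every root of $b_f$ is at least $-n+\delta_f$.
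\end{theorem}

Saito's statement concerns the germ at a zero $x$ of $f$: the roots of $b_{f,x}(s)/(s+1)$ lie in $[-n+\alpha_{f,x},-\alpha_{f,x}]$. The form above follows because $b_f$ is the least common multiple of the $b_{f,x}$, so that $\alpha_f\leq\alpha_{f,x}$, and because $-1\geq-n+\delta_f$. It is precisely the case $r=1$, $\av=1$ of Theorem~\ref{thm:main}.

\subsection{Generation after localization}
For $K=\C$, the next lemma is contained in \cite[Theorem 3.12]{Wu}. By allowing the exponent $\vv$ to leave the diagonal, we can derive it from an arbitrary nonzero functional equation.

\begin{lemma}\label{lem:cyclic}
For every prime ideal $\fq\subset K[\sv]$, there is $\vv\in\Z^r$ such that
\[
\bigl(B[f^{-1},\sv]F^{\sv}\bigr)_{\fq}=\D_{B/K}[\sv]_{\fq}\,F^{\sv+\vv}.
\]
\end{lemma}

\begin{proof}
Take $b$ from Theorem~\ref{thm:bernstein}, and let $\boldsymbol\sigma$ be the tuple of images of $s_1,\ldots,s_r$ in the residue field of $\fq$. In characteristic zero, a nonzero polynomial cannot vanish on all of $\Z^r$. Hence $b(\boldsymbol\sigma+\vv)\neq0$ for some $\vv\in\Z^r$. Then $b(\boldsymbol\sigma+\vv-j\one)$ is a nonzero polynomial in $j$, so it has finitely many roots. After subtracting a large multiple of $\one$ from $\vv$, we therefore have
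\[
b(\sv+\vv-j\one)\notin\fq\qquad\text{for all integers }j\geq1.
\]
Shifting the functional equation gives
\[
b(\sv+\vv-j\one)\,f^{-j}F^{\sv+\vv}\in\D_{B/K}[\sv]\,f^{-j+1}F^{\sv+\vv}.
\]
By induction on $j$, every $f^{-j}F^{\sv+\vv}$ lies in $\D_{B/K}[\sv]_{\fq}F^{\sv+\vv}$. These elements generate $B[f^{-1},\sv]F^{\sv}$ over $B[\sv]$, since $F^{\vv}$ is a unit of $B[f^{-1}]$.
\end{proof}

\section{Nakayama's lemma in the parameters}\label{sec:nakayama}

We use the following fact twice. A nonzero module $M$ over a commutative noetherian ring, finitely generated or not, has a minimal prime $\fp$ in its support, and each element of $M_{\fp}$ is killed by a power of $\fp$. Indeed, prime ideals satisfy the descending chain condition, and a cyclic submodule of $M_{\fp}$ is supported at the closed point. Recall also that the action of a vector field extends to localizations by the quotient rule.

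\begin{proof}[Proof of Proposition~\ref{prop:nakayama}]
Suppose that $C_{\fm}\neq0$. Choose a minimal prime $\fp\subset A$ in the support of the $A$-module $C_{\fm}$, and put
\[
O=A_{\fp},\qquad G=O\otimes_AC_{\fm}.
\]
Then $G\neq0$, $G=\fm G$, and each element of $G$ is killed by a power of $\fp$.

\smallskip\noindent\emph{Enlarging the field of constants.}
Let $x_1,\ldots,x_e$ be a regular system of parameters of $O$. Let $z_1,\ldots,z_{n-e}\in A$ lift a transcendence basis of $O/\fp O$ over $\C$. Then $O$ contains the field $K=\C(z_1,\ldots,z_{n-e})$, and $O/\fp O$ is finite over $K$. The differentials $dx_i,dz_j$ form a basis of $\Omega_{O/\C}$, and the dual derivations $\partial_{x_i},\partial_{z_j}$ commute. The $\partial_{x_i}$ form a basis of the $K$-linear derivations, so in multi-index notation
\[
\D_{O/K}=\sum_{\gamma\in\Z_{\geq0}^e}\partial_x^{\gamma}\,O.
\]

Put $T=K\otimes_{\C}R_{\fm}$ and $\fn=\fm T$. The ring $T$ is a localization of $K[\sv]$, and $\fn$ is a maximal ideal because $T/\fn=K$. The actions of $T$ and $\D_{O/K}$ on $G$ commute, and $G$ is a quotient of $(O[f^{-1}]\otimes_KT)F^{\sv}$. Moreover, $O$ is a localization of $B=A\otimes_{\C[z]}K$. The latter is a regular domain of finite type over $K$, hence smooth. Lemma~\ref{lem:cyclic} therefore shows that
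\begin{equation}\label{eq:cyclic}
G_{\fq}\text{ is cyclic over }\D_{O/K}\otimes_KT_{\fq}\text{ for every prime }\fq\subset T.
\end{equation}

\smallskip\noindent\emph{The localization $G_{\fn}$ is nonzero.}
Choose a minimal prime $\fq\subset T$ in the support of $G$, and let $I=\Ann_TG_{\fq}$. This is a proper ideal. A power of $\fq$ kills the generator in~\eqref{eq:cyclic}, so it is contained in $I$.

We claim that $I\subseteq\fn$. For $g\in T$, the commutator $[\partial_{z_j},g]$ acts on $G_{\fq}$ as $\partial g/\partial z_j$. Hence $I$ is stable under each $\partial/\partial z_j$. Let $g\in I$. After multiplying by a nonzero element of $\C[z]$, which is a unit of $T$, we may write $g$ as a finite sum $\sum_\nu z^\nu g_\nu$ with $g_\nu\in R_{\fm}$. The summands lie in distinct joint eigenspaces of the operators $z_j\,\partial/\partial z_j$, so each belongs to $I$. As $z^\nu$ is a unit, $g_\nu\in I$. Thus $g_\nu$ is a nonunit of $R_{\fm}$, that is, $g_\nu\in\fm R_{\fm}$. This proves the claim.

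It follows that $\fq\subseteq\fn$. The nonzero module $G_{\fq}$ is then a localization of $G_{\fn}$, so $G_{\fn}\neq0$.

\smallskip\noindent\emph{Projection to a finitely generated module.}
Let $u\neq0$ be a generator of $G_{\fn}$ as in~\eqref{eq:cyclic}, and choose $\ell$ with $\fp^\ell u=0$. Since $O/\fp^\ell O$ has finite dimension over $K$, the module $V=(O\otimes_KT_{\fn})u$ is finitely generated over $T_{\fn}$. Also, $G_{\fn}=\sum_\gamma\partial_x^\gamma V$. Define a $T_{\fn}$-linear map
\[
\pi:G_{\fn}\longrightarrow G_{\fn},\qquad
\pi(w)=\sum_{\gamma}\frac{1}{\gamma!}\,\partial_x^\gamma x^\gamma w.
\]
The sum is finite because a power of $\fp$ kills $w$. With $\mathbf e_i$ the $i$th unit vector, the relation $x^\gamma\partial_{x_i}=\partial_{x_i}x^\gamma-\gamma_ix^{\gamma-\mathbf e_i}$ gives
\[
\pi(\partial_{x_i}w)
=\sum_\gamma\frac{\partial_x^{\gamma+\mathbf e_i}x^\gamma w}{\gamma!}
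-\sum_{\gamma:\,\gamma_i\geq1}\frac{\partial_x^{\gamma}x^{\gamma-\mathbf e_i}w}{(\gamma-\mathbf e_i)!}
=0.
\]
Hence $W=\pi(G_{\fn})$ equals $\pi(V)$, and is finitely generated over the local ring $T_{\fn}$. From $G_{\fn}=\fn G_{\fn}$ we get $W=\fn W$. By Nakayama's lemma, $W=0$.

On the other hand, choose $\gamma$ with $|\gamma|$ maximal such that $w=x^\gamma u\neq0$. Every $x_i$ kills $w$, so $\pi(w)=w\neq0$. This contradiction proves the proposition.
\end{proof}

\section{The shifted diagonal and the upper bound}\label{sec:bound}

\subsection{Specialization at a point}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Assume that $b_f(t-j)\neq0$ for all integers $j\geq1$. Let $\fm\subset R$ be the maximal ideal of the point $t\one-\av$. We must find an element of $B_F^{\av}$ outside $\fm$.

Let $A[f^{-1}]f^t$ be the free $A[f^{-1}]$-module on a symbol $f^t$, with vector fields acting by $\theta(f^t)=t\,\theta(f)f^{-1}f^t$. The evaluation map
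\[
\eta:N\longrightarrow A[f^{-1}]f^t,\qquad
h(\sv)F^{\sv+\av}\longmapsto h(t\one-\av)f^t
\qquad\bigl(h\in A[f^{-1},\sv]\bigr)
\]
is surjective with kernel $\fm N$. It is $\D$-linear because each $s_i+a_i$ evaluates to $t$ and $\sum_i\theta(f_i)/f_i=\theta(f)/f$.

Setting $s=t-j$ in the functional equation for $b_f$ gives
\[
b_f(t-j)\,f^{-j}f^t\in\D\,f^{-j+1}f^t.
\]
By induction on $j$, we obtain $A[f^{-1}]f^t=\D f^t$. Since $f^t=\eta(F^{\sv+\av})$, this means that
\[
N=\D[\sv]F^{\sv+\av}+\fm N.
\]
Proposition~\ref{prop:nakayama} applies to $C=N/\D[\sv]F^{\sv+\av}$ and yields $C_{\fm}=0$. In particular, some $b\in R\setminus\fm$ kills the class of $F^{\sv}$ in $C$. By definition, $b\in B_F^{\av}$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The point $t\one-\av$ lies on $H$ for
\[
t=\frac{L_E(\av)-k_E-c}{L_E(\one)}.
\]
By Theorem~\ref{thm:line}, $t-j$ is a root of $b_f$ for some $j\geq1$. Theorem~\ref{thm:saito} then gives $t\geq1-n+\delta_f$. Multiplying by $L_E(\one)>0$, we obtain
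\[
L_E(\av)-k_E-c\geq-(n-1-\delta_f)L_E(\one),
\]
which is~\eqref{eq:main}.
\end{proof}

\subsection{An example and sharpness}

\begin{example}[Other cyclic modules]
Proposition~\ref{prop:nakayama} does not extend to all cyclic $\D[s]$-modules. On $X=\mathbb A^1$, take $C=\D[s]/\D[s](sx-1)$ and $\fm=(s)$. Then $C=\fm C$. The fiber of $C$ at any $\lambda\neq0$ is $\D/\D(x-\lambda^{-1})\neq0$. Hence no nonzero polynomial in $s$ kills the generator, and $C_{\fm}\neq0$. Here $\fp=(0)$, $O=K=\C(x)$, and it is~\eqref{eq:cyclic} that fails.
\end{example}

\begin{remark}[The least point on the line]
Suppose that all $a_i\geq1$, and let $b\in B_F^{\av}$. Multiply its functional equation by $F^{\av-\one}$ and substitute $\sv=(s+1)\one-\av$. This shows that $b_f(s)$ divides $b((s+1)\one-\av)$. Together with Theorem~\ref{thm:line}, it gives
\[
\min\{t:\ t\one-\av\in Z(B_F^{\av})\}=1+\min Z(b_f).
\]
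The case $\av=\one$ is part of \cite[Theorem 1.5]{GX}. Tuples for which equality holds in~\eqref{eq:main} can be found in \cite[\S4]{GX}.
\end{remark}

\end{document}
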